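\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oo}{\mathbb{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Wh}{\hat{\mathcal{W}}}
\newcommand{\Uh}{\hat{\mathcal{U}}}
\newcommand{\Vh}{\hat{\mathcal{V}}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{A Resolvent Proof of the Pointwise Estimates on the Green's Function
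of the One-Dimensional Vlasov-Maxwell-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Li, Yang and Zhong showed that the Green's function of the linearized
one-dimensional Vlasov-Maxwell-Boltzmann system is the sum of diffusive waves,
hyperbolic waves with speeds $\pm1$, explicit singular waves, and a remainder
that is exponentially small in space and time. We give a short proof of this
theorem with the same rates. A Schur test shows that the Neumann series of the
resolvent converges at high frequency. The integral of this series along a
vertical line gives the kinetic waves, and its residues give the hyperbolic
waves. No mixture lemma, weighted energy estimate, dispersion relation or
earlier spectral result for the system is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A dilute plasma of ions and electrons that depends on one space variable is
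described by the two-species Vlasov-Maxwell-Boltzmann (VMB) system
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\dt F_\pm+v_1\dx F_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm
   =Q(F_\pm,F_+)+Q(F_\pm,F_-),\\
&\dt E=\dx\Oo B-\int_{\R^3}(F_+-F_-)v\,dv,\qquad
   \dx E_1=\int_{\R^3}(F_+-F_-)\,dv,\\
&\dt B=-\dx\Oo E,\qquad B_1=0.
\end{aligned}\right.
\end{equation}
Here $x\in\R$, $v\in\R^3$, $\Oo B=(0,-B_3,B_2)$, and $Q$ is the hard-sphere
collision operator.

In three space dimensions, global solutions near a Maxwellian were constructed
in \cite{Guo,Strain}, their decay was studied in \cite{DS}, and the spectrum of
the linearized system was analyzed in \cite{LYZs}. Pointwise estimates on
kinetic Green's functions go back to the work of Liu and Yu \cite{LY1,LY2} on
the Boltzmann equation. Their method combines spectral expansions, a Picard
iteration controlled by a mixture lemma, and weighted energy estimates. Other
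forms of the mixture lemma are given in \cite{Wu,LWW}, and the method has been
applied to Vlasov-Poisson-Boltzmann systems in \cite{LYZp,LZ,LQZ}. For
\eqref{VMB}, Li, Yang and Zhong \cite[Theorem 1.1]{LYZ} determined the structure
of the Green's function and discovered its high-frequency hyperbolic waves. We
know of no other proof of their theorem.

The purpose of this paper is to give a simpler one. We do not revisit the two
other theorems of \cite{LYZ}, which restate the result of Liu and Yu and apply
the linear estimates to the nonlinear problem.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\chi_0=\sqrt M$ and $\chi_j=v_j\chi_0$ for
$j=1,2,3$. Write $F_++F_-=M+\sqrt M\,f_+$ and $F_+-F_-=\sqrt M\,f$. After
linearization $f_+$ decouples and solves the linearized Boltzmann equation,
while $U=(f,E,B)$ solves
\begin{equation}\label{LVMB}
\left\{\begin{aligned}
&\dt f+v_1\dx f=L_1f+E\cdot v\chi_0,\\
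&\dt E=\dx\Oo B-(f,v\chi_0),\qquad \dt B=-\dx\Oo E,\\
&\dx E_1=(f,\chi_0),\qquad B_1=0,
\end{aligned}\right.
\end{equation}
where $(\cdot,\cdot)$ is the inner product of $L^2(\R^3_v)$. We use only the
following classical properties of $L_1=K_1-\nu(v)$, cf. \cite{CIP,Guo}. It is
self-adjoint and commutes with orthogonal changes of $v$. The operator $K_1$ is
compact and has a real symmetric kernel $k_1$. With $P_rf=f-(f,\chi_0)\chi_0$,
there are positive constants $\nu_0,\nu_1,\mu,C$ such that
\begin{gather}
\nu_0(1+|v|)\le\nu(v)\le\nu_1(1+|v|),\qquad
|k_1(v,u)|\le\frac{C}{|v-u|}e^{-\frac{|v-u|^2}{8}},\label{nuk}\\
L_1\chi_0=0,\qquad (L_1f,f)\le-\mu\|P_rf\|^2.\label{coer}
\end{gather}

Let $\Hh=\{(f,E,B)\in L^2(\R^3_v)\times\Cx^3\times\Cx^3\,|\,B_1=0\}$. Under the
Fourier transform $\hat h(\xi)=\int e^{-ix\xi}h\,dx$, the generator of
\eqref{LVMB} becomes $\A(\xi)=\Dd(\xi)+\K$, where
\[
\Dd(\xi)U=\big(-(\nu+iv_1\xi)f,\ i\xi\Oo B,\ -i\xi\Oo E\big),\qquad
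\K U=\big(K_1f+E\cdot v\chi_0,\ -(f,v\chi_0),\ 0\big).
\]
As in \cite{LYZ}, the Green's function $G(t,x)$ is defined by
\begin{equation}\label{G}
\hat G(t,\xi)=e^{t\A(\xi)}\hat G_0(\xi),\qquad
\hat G_0(\xi)U=(P_rf+i\xi E_1\chi_0,\,E,\,B).
\end{equation}
The operator $\hat G_0$ is a projection onto the data that obey Gauss's law
$i\xi E_1=(f,\chi_0)$.

\medskip
\noindent\textbf{Notations:}\ \ Operator norms are taken over all of $\Hh$. The
blocks of an operator $Y$ with respect to $(f,E,B)$ are $Y^{jk}$,
$1\le j,k\le3$. Among the two indices $j,k$, let $n_{jk}$ count those different
from $3$, and let $m_{jk}$ count those equal to $1$. We write
$(U\otimes V)W=(W,\overline V)U$ and
\[
\jx=2+|\xi|,\qquad \ell=\frac{\ln\jx}{\jx},\qquad
R_0=(\lambda-\Dd(\xi))^{-1},\qquad R=(\lambda-\A(\xi))^{-1}.
\]
For an operator-valued function $Y(\lambda)$ we set, in the weak sense,
\[
\Ll_\kappa[Y](t)=\frac1{2\pi i}\int_{\re\lambda=-\kappa}e^{\lambda t}Y(\lambda)\,d\lambda .
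\]
The letters $c,C$ denote positive constants independent of $t,x,\xi,\lambda$.

\medskip
Two singular waves appear in the theorem. The \emph{singular kinetic wave} is
$\hat W_{0,1}=\sum_{n=0}^6\Wh_n\hat G_0$, where
\begin{equation}\label{W01}
\Wh_0U=(e^{-(\nu+iv_1\xi)t}f,0,0),\qquad
\Wh_n=\Ll_{\nu_0/2}\big[R_0(\K R_0)^n\big],\quad n\ge1.
\end{equation}
Thus $\Wh_n$ is the damped part of the $n$-th Picard iterate; see
\eqref{picard}. For $l=\pm1$ and $p=2,3$, let $e_p$ be the $p$-th unit vector of
$\R^3$, put $\rho_l=(\nu+i(v_1-l)\xi)^{-1}$, and set
\[
X_{l,p}=\tfrac1{\sqrt2}(0,e_p,l\Oo e_p),\quad
u_{l,p}=\tfrac1{\sqrt2}(\rho_l\chi_p,0,0),\quad
\gamma_l=-\tfrac12(\rho_l\chi_2,\chi_2),\quad
d_l=\tfrac12(\rho_l^2\chi_2,\chi_2).
\]
The \emph{singular leading short wave}, denoted by $\hat G_2$ in \cite{LYZ}, is
\begin{equation}\label{W02}
\begin{gathered}
\hat W_{0,2}=\sum_{l=\pm1}e^{(-il\xi+\gamma_l)t}\Lambda_l,\\
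\Lambda_l=\sum_{p=2,3}\Big[(X_{l,p}+u_{l,p})\otimes(X_{l,p}-u_{l,p})
+d_l\,X_{l,p}\otimes X_{l,p}\Big].
\end{gathered}
\end{equation}

\begin{thm}[Li, Yang and Zhong]\label{main}
There is $D>0$ such that, for every integer $N\ge0$, there is a decomposition
\[
G=W_{0,1}+W_{0,2}+G_{F,0}+G_{F,1}+G_R
\]
with the following properties. Here $t\ge0$, $x\in\R$, $\alpha\ge0$ is any
integer, and $C=C(\alpha,N)$.

(1) The low-frequency fluid part $G_{F,0}$ is smooth, and
\begin{equation}\label{in1}
\|\dx^\alpha G_{F,0}^{jk}(t,x)\|\le
C\Big((1+t)^{-\frac{1+n_{jk}+\alpha}2}e^{-\frac{x^2}{D(1+t)}}
+e^{-\frac{|x|+t}D}\Big).
\end{equation}

(2) There are functions $F_\alpha$ with
\begin{equation}\label{in2}
\|F_\alpha^{jk}(t,x)\|\le
C\Big(\sum_{l=\pm1}(1+t)^{-\alpha-\frac{m_{jk}}2}\ln^2(2+t)\,
e^{-\frac{\nu_0|x-lt|}2}+e^{-\frac{|x|+t}D}\Big)
\end{equation}
such that the high-frequency fluid part is $G_{F,1}=\dx^\alpha F_\alpha$. This
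identity holds in $|x|<2(1+t)$ for every $\alpha$, and on the whole line for
$\alpha\le N$.

(3) The remainder satisfies $\|G_R(t,x)\|\le Ce^{-(|x|+t)/D}$.
\end{thm}

\begin{rem}
The wording differs from \cite[Theorem 1.1]{LYZ} in two places.

(a) The kinetic wave of \cite{LYZ} is built from a slightly different
iteration. Lemma \ref{compare} shows that it differs from $W_{0,1}$ by a term
that can be put into $G_R$. The theorem therefore holds with either wave.

(b) In \cite{LYZ} the identity $G_{F,1}=\dx^\alpha F_\alpha$ is stated without
specifying a region. There $G_{F,1}$ is cut off to $|x|\le2t$, and the proof
gives the identity inside this cone. Part (2) contains that assertion. No single
decomposition satisfies the identity on the whole line for all $\alpha$ at once;
see Remark \ref{sharp}.
\end{rem}

Let us describe the proof. In a suitable basis $\Dd(\xi)$ is a multiplication
operator: the five field components behave like undamped particles with speeds
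$0,\pm1$. Hence $R_0$ has a square root. Since $\K$ does not couple the field to
itself, a Schur test gives
\begin{equation}\label{key}
\|R_0^{1/2}\K R_0^{1/2}\|\le C\ell^{1/2}
\end{equation}
away from the three poles $0,\pm i\xi$ of $R_0$. The point is that \eqref{key}
also holds \emph{to the left} of these poles, and for complex $\xi$. On a
vertical line to their left, the Neumann series of $R$ gives decay in $t$ and in
$\xi$ together. This replaces the two mixture lemmas of \cite{LYZ}. On circles
around $\pm i\xi$, the first three terms of the same series give \eqref{W02}.
This replaces the dispersion relation and the eigenvector expansions. At low
frequency, Ohm's law gives the diffusion coefficient. Since all bounds hold in a
complex strip, the decay outside the cone follows by shifting the Fourier
integral, with no weighted energy estimate.

The individual tools are not new. The form of the decomposition, the wave
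\eqref{W02}, the contours in Lemma \ref{fluidH} and integral bounds of the type
\eqref{slab} are taken from \cite{LYZ}. Such bounds are a form of velocity
averaging \cite{GLPS}. The symmetric factorization in \eqref{key} is of
Birman-Schwinger type, cf. \cite{Kato66}. Lemma \ref{laplace} is Ukai's argument
\cite{Ukai,UY}, the compactness argument at bounded frequency is in the spirit
of \cite{EP,Ukai}, and the contour in Lemma \ref{fluidL} is that of
\cite{Zeng,LY1}. Collision expansions of transport semigroups appear in
\cite{Vidav}. Green's functions were obtained from the resolvent for relaxation
systems in \cite{MZ} and for the Vlasov-Maxwell system in \cite{HNR}.

Section \ref{sec2} contains the spectral analysis. The fluid parts are estimated
in Section \ref{sec3}. Section \ref{sec4} treats the kinetic part and completes
the proof of Theorem \ref{main}. Section \ref{sec5} justifies the two comments
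above and is not used in that proof.

\section{Spectral analysis}\label{sec2}

For $|\im\xi|<\nu_0$ we have
$\re(\nu+iv_1\xi)\ge\nu_0+(\nu_0-|\im\xi|)|v|$. So $\A(\xi)$ is a holomorphic
family of generators with domain $\{\nu f\in L^2\}$, and $e^{t\A(\xi)}$ is
holomorphic in $\xi$ by Picard iteration. Moreover, $\A(\xi)$ is a compact
perturbation of ${\rm diag}(-\nu-iv_1\xi,-\nu_0,-\nu_0)$. By the analytic
Fredholm theorem, its spectrum in $\re\lambda>-\nu_0$ consists of isolated
eigenvalues of finite algebraic multiplicity. We also use that $R$ is jointly
holomorphic in $(\lambda,\xi)$ on the open set where it exists, and that two
projections at distance less than $1$ have the same rank; see \cite{Kato}.

\subsection{The resolvent}

The vectors $(0,e_1,0)$ and $X_{l,p}$ form an orthonormal basis of the field
space $\{f=0\}$. They are eigenvectors of $\Dd(\xi)$ with eigenvalues $0$ and
$-il\xi$. Let $P_0$ and $P_l=\sum_pX_{l,p}\otimes X_{l,p}$ be the corresponding
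orthogonal projections. Then
\begin{equation}\label{R0}
R_0=\rho\ \oplus\sum_{l=0,\pm1}\frac{P_l}{\lambda+il\xi},\qquad
\rho=\frac1{\lambda+\nu+iv_1\xi}.
\end{equation}
Define $R_0^{1/2}$ by taking a square root of each multiplier, and put
$T=R_0^{1/2}\K R_0^{1/2}$. Set
\[
\Omega=\Big\{(\lambda,\xi)\,\Big|\,\re\lambda\ge-\frac{3\nu_0}4,\
|\im\xi|\le\frac{\nu_0}2\Big\},\qquad
\Omega_\epsilon=\Omega\cap\big\{{\rm dist}(\lambda,\{0,\pm i\xi\})\ge\epsilon\big\}.
\]

\begin{lem}\label{schur}
On $\Omega$, the function $\rho$ is bounded and, for $j=1,2,3$,
\begin{equation}\label{rho}
\|\rho^{1/2}K_1\rho^{1/2}\|+\|\rho^{1/2}\chi_j\|^2\le C\ell,\qquad
\|\rho K_1\|^2+\|\rho\chi_j\|^2\le C\jx^{-1}.
\end{equation}
Fix $\epsilon>0$. On $\Omega_\epsilon$, with respect to the splitting into $f$
and $(E,B)$,
\begin{equation}\label{T}
T=\begin{pmatrix}O(\ell)&O(\ell^{1/2})\\O(\ell^{1/2})&0\end{pmatrix},
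\qquad\text{and}\qquad \|T\|\to0\ \text{ as }\ |\lambda|+|\xi|\to\infty.
\end{equation}
\end{lem}

\begin{proof}
On $\Omega$ we have $\re\rho^{-1}\ge\nu_0/4$, so
$|\rho|\le C(1+|\im\lambda+v_1\re\xi|)^{-1}$. Suppose that $h\ge0$ satisfies
$\int h\,dv\le C$ and $\sup_{v_1}\int h\,dv_2dv_3\le C$. Then
\begin{equation}\label{slab}
\int|\rho|h\,dv\le C\ell,\qquad \int|\rho|^2h\,dv\le C\jx^{-1}.
\end{equation}
This is clear for $|\re\xi|\le1$. Otherwise, on the slab
$|\im\lambda+v_1\re\xi|\le|\re\xi|$ integrate first in $(v_2,v_3)$, and off the
slab use $|\rho|\le C/|\re\xi|$.

We may take $h=\chi_j^2$. By \eqref{nuk} we may also take $h=|k_1(\cdot,u)|$,
uniformly in $u$, because
$\int|k_1(v,u)|\,dv_2dv_3\le Ce^{-(v_1-u_1)^2/8}$. The Cauchy-Schwarz inequality
gives
\begin{align*}
|(\rho^{1/2}K_1\rho^{1/2}f,w)|^2
&\le\iint|k_1|\,|\rho(v)|\,|f(u)|^2\,dv\,du\
\iint|k_1|\,|\rho(u)|\,|w(v)|^2\,dv\,du,\\
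\|\rho K_1f\|^2&\le C\iint|k_1|\,|\rho(v)|^2|f(u)|^2\,dv\,du .
\end{align*}
Thus \eqref{slab} implies \eqref{rho}. The field multipliers in \eqref{R0} are
bounded on $\Omega_\epsilon$, so \eqref{rho} gives the block bounds in
\eqref{T}. Finally, let $|\lambda|\to\infty$ with $\xi$ bounded. Then
$R_0^{1/2}\to0$ strongly by dominated convergence, and $\|R_0^{1/2}\K\|\to0$
because $\K$ is compact.
\end{proof}

Wherever $\|T\|\le1/2$, the resolvent exists and is given by
\begin{equation}\label{neumann}
R=\sum_{n\ge0}R_0(\K R_0)^n=\sum_{n\ge0}R_0^{1/2}T^nR_0^{1/2}.
\end{equation}

\begin{lem}\label{laplace}
Let $0<\kappa\le\nu_0/2$ and $|\im\xi|\le\kappa/2$. If $Y(\lambda)$ is bounded
and continuous on the line $\re\lambda=-\kappa$, then
\begin{equation}\label{ukai}
\|\Ll_\kappa[R_0YR_0](t)\|\le\kappa^{-1}e^{-\kappa t}\sup\|Y\|.
\end{equation}
Suppose that this line does not meet the spectrum of $\A(\xi)$, and let $\Pi$ be
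the Riesz projection for the spectrum to its right. Then
\begin{equation}\label{rep}
e^{t\A}=e^{t\A}\Pi+\Wh_0+\Ll_\kappa[R-R_0],\qquad
R-R_0=R_0(\K+\K R\K)R_0 .
\end{equation}
\end{lem}

\begin{proof}
For $\lambda=-\kappa+is$, each multiplier in \eqref{R0} has the form
$(is+w)^{-1}$ with $|\re w|\ge\kappa/2$. By Fubini's theorem,
$\int\|R_0U\|^2ds\le2\pi\kappa^{-1}\|U\|^2$, and the same holds for $R_0^*$.
Applying the Cauchy-Schwarz inequality to $(YR_0U,R_0^*V)$ proves \eqref{ukai}.

The second formula in \eqref{rep} is the resolvent identity. By the argument
just given, $((R-R_0)U,V)$ is integrable on vertical lines far to the right.
Laplace inversion on such a line gives $((e^{t\A}-e^{t\Dd})U,V)$. By \eqref{T}
and \eqref{neumann}, $R-R_0$ has finitely many poles in $\re\lambda\ge-\kappa$
and tends to $0$ at infinity there. We may therefore move the line to
$\re\lambda=-\kappa$. The residues of $e^{\lambda t}R$ add up to $e^{t\A}\Pi$,
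and those of $e^{\lambda t}R_0$ add up to $e^{t\Dd}-\Wh_0$.
\end{proof}

We have not imposed Gauss's law on $\Hh$. As a result $\A(\xi)$ has a stationary
mode for every $\xi$. The next lemma shows that this mode does not contribute to
$G$. Let $g(U)=(f,\chi_0)-i\xi E_1$.

\begin{lem}\label{gauss}
Let $\Pi$ be the Riesz projection of $\A(\xi)$ for a disc centered at $0$. Then
$g\circ\Pi\hat G_0=0$. If $\Pi$ has rank one, then $\Pi\hat G_0=0$.
\end{lem}

\begin{proof}
The definitions give $g\circ\hat G_0=0$ and $g\circ\A=0$. Hence
$g\circ R=g/\lambda$ and $g\circ\Pi=g$. In particular $\ker\Pi\subset\ker g$. If
$\Pi$ has rank one, both kernels have codimension one, so they are equal.
\end{proof}

\subsection{Low and middle frequency}

\begin{thm}\label{low}
(1) There are $a,r_0>0$ and a function $\hat G_L(t,\xi)$, holomorphic on the
square $|\re\xi|,|\im\xi|\le r_0$, such that for $\xi=\zeta+i\eta$ in this square
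\begin{equation}\label{GL}
\|\hat G-\hat G_L\|\le Ce^{-ct},\qquad
\|\hat G_L^{jk}\|\le C|\xi|^{n_{jk}}e^{(-\frac a2\zeta^2+2a\eta^2)t}.
\end{equation}

(2) For every $r_1>r_0$ there are $\delta,c,C>0$ such that
$\|\hat G\|\le Ce^{-ct}$ for $r_0\le|\re\xi|\le r_1$ and $|\im\xi|\le\delta$.
\end{thm}

\begin{proof}
Let $\xi_0$ be real. Then $\re(\A(\xi_0)U,U)=(L_1f,f)\le0$, so
$\|R\|\le1/\re\lambda$ for $\re\lambda>0$. Suppose that $\A(\xi_0)U=\lambda U$
with $\re\lambda=0$. By \eqref{coer}, $f=b\chi_0$ for some $b\in\Cx$. The kinetic
equation becomes $(\lambda+iv_1\xi_0)b=E\cdot v$, so $\lambda b=0$ and
$E=i\xi_0be_1$. Then $\lambda B=-i\xi_0\Oo E=0$, and so $\lambda U=0$. The
remaining equation is $\xi_0\Oo B=0$. Hence $0$ is the only eigenvalue on the
imaginary axis, and
\[
\ker\A(\xi_0)=\Cx\,(\chi_0,i\xi_0e_1,0)\quad(\xi_0\ne0),\qquad
\ker\A(0)=\{(b\chi_0,0,B)\}.
\]
Since $\|\lambda R\|\le1$ for $\lambda>0$, the pole at $0$ is simple and its
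residue has norm at most $1$. The residue is therefore the orthogonal projection
onto the kernel.

By \eqref{T}, the spectrum in $\re\lambda\ge-\nu_0/2$ is finite. Choose
$\kappa\in(0,\nu_0/2]$ so that $0$ is its only point with $\re\lambda\ge-\kappa$.
For $\xi$ in a complex neighborhood of $\xi_0$, the resolvent exists and is
uniformly bounded on $\{\re\lambda\ge-\kappa,\ |\lambda|\ge\kappa/2\}$. This
follows from \eqref{T} for large $|\lambda|$, and from continuity on the
remaining compact set. Lemma \ref{laplace} now gives
\begin{equation}\label{local}
\hat G(t,\xi)=e^{t\A(\xi)}\Pi(\xi)\hat G_0(\xi)+O(e^{-\kappa t})
\end{equation}
near $\xi_0$, where the Riesz projection $\Pi(\xi)$ for $|\lambda|<\kappa/2$ is
holomorphic and of constant rank. If $\xi_0\ne0$, the rank is one and the first
term vanishes by Lemma \ref{gauss}. A finite covering proves (2), for any
$r_0>0$.

Now let $\xi_0=0$, and let $\hat G_L$ be the first term in \eqref{local}. By
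Lemma \ref{gauss}, it takes values in the finite-dimensional $\A$-invariant space
$V_\xi={\rm Ran}\,\Pi(\xi)\cap\ker g$. Since $\Pi(\xi)=\Pi(0)+O(|\xi|)$,
\begin{equation}\label{column}
\Pi(\xi)\hat G_0(\xi)U=(0,0,B)+O(|\xi|\,\|U\|),\qquad U\in\Hh .
\end{equation}
For $U\in V_\xi$ the same expansion gives $\|P_rf\|+|E|\le C|\xi|\,\|U\|$, and we
also have $(f,\chi_0)=i\xi E_1$. Thus, for small $\xi$,
\begin{equation}\label{row}
\|f\|+|E|\le C|\xi|\,|B|,\qquad U\in V_\xi .
\end{equation}

Take $U\in V_\xi$ with $|B|=1$, and write $\A U=(f',E',B')\in V_\xi$. By
\eqref{row}, $B'=-i\xi\Oo E=O(|\xi|^2)$. Applying \eqref{row} to $\A U$, we find
\[
f'=L_1f-i\xi v_1f+E\cdot v\chi_0=O(|\xi|^3),\qquad
E'=i\xi\Oo B-(f,v\chi_0)=O(|\xi|^3).
\]
Let $\psi_j=-L_1^{-1}\chi_j$ for $j=1,2,3$, with the inverse taken on
$\chi_0^\perp$. Then $v_1\psi_j\in L^2$, and by symmetry and \eqref{coer},
$(\chi_k,\psi_j)=a^{-1}\delta_{jk}$ for some $a>0$. Pairing $f'$ with the
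$\psi_j$ gives Ohm's law $E=a(f,v\chi_0)+O(|\xi|^2)$. Hence
$E=ia\xi\Oo B+O(|\xi|^2)$ and $B'=-a\xi^2B+O(|\xi|^3)$. This shows that
$\A=-a\xi^2+O(|\xi|^3)$ on $V_\xi$. For small $r_0$ it follows that
\[
\|e^{t\A}|_{V_\xi}\|\le e^{(-a\re\xi^2+C|\xi|^3)t}
\le e^{(-\frac a2\zeta^2+2a\eta^2)t}.
\]
The block $\hat G_L^{jk}$ gains a factor $|\xi|$ from \eqref{column} if $k\ne3$,
and another from \eqref{row} if $j\ne3$.
\end{proof}

\subsection{High frequency}

In this subsection $|\im\xi|\le\nu_0/2$. Since $\rho_l$ is the value of $\rho$ at
$\lambda=-il\xi$, we have
\begin{equation}\label{gamma}
|\gamma_l|\le C\ell,\qquad |d_l|+\|u_{l,p}\|^2\le C\jx^{-1},\qquad
\re\gamma_l\le-c\jx^{-1}.
\end{equation}
The first two bounds follow from \eqref{rho}. For the third, $\re\rho_l$ is
positive everywhere, and it is at least $c$ on the set
$\{|v_1-l|\le\jx^{-1},\ |v_2|,|v_3|\le1\}$.

Let $|\re\xi|\ge r_1$ with $r_1>r_0+2$ large. The discs
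$|\lambda+il\xi|\le\nu_0/4$, $l=0,\pm1$, are disjoint and lie in
$\re\lambda\ge-3\nu_0/4$. By \eqref{T}, the series \eqref{neumann} converges on
$\Omega_{\nu_0/4}$. So the open discs contain all the spectrum in this
half-plane. Their Riesz projections $\Pi_l$ are holomorphic in $\xi$, and
\eqref{neumann} gives
\begin{equation}\label{PiP}
\Pi_l=P_l+O(\ell^{1/2}).
\end{equation}
In particular $\Pi_0$ has rank one, so $\Pi_0\hat G_0=0$. For $l=\pm1$ define
\[
\hat H_l(t,\xi)=e^{il\xi t}e^{t\A}\Pi_l-e^{\gamma_lt}\Lambda_l .
\]

\begin{thm}\label{high}
If $r_1$ is large enough, then for $l=\pm1$, $|\re\xi|\ge r_1$ and
$|\im\xi|\le\nu_0/2$ we have $\Pi_l\hat G_0=\Pi_l$ and, with $m=m_{jk}$,
\begin{equation}\label{H}
\|\hat H_l^{jk}\|\le Ce^{-\frac{ct}{|\xi|}}\,\frac{\ln^2|\xi|}{|\xi|}
\Big(t|\xi|^{-1-\frac m2}+|\xi|^{-\frac{\max(m,1)}2}\Big).
\end{equation}
In particular, $\|\hat H_l\|\le C(1+t)e^{-ct/|\xi|}|\xi|^{-5/4}$.
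\end{thm}

\begin{proof}
Split $\Hh=\Hh_+\oplus\Hh_-$ by parity under $(v_2,v_3)\mapsto(-v_2,-v_3)$. The
space $\Hh_+$ consists of the even $f$ and of $E_1$. The space $\Hh_-$ consists
of the odd $f$ and of $E_2,E_3,B$. Both are invariant under $\Dd$, $\K$ and
$\hat G_0$, and $\hat G_0=I$ on $\Hh_-$. On $\Hh_+$ we have $P_l=0$, so the
projection $\Pi_l$ vanishes there by \eqref{PiP}. Hence $\Pi_l\hat G_0=\Pi_l$.

Call an operator \emph{negligible} if, with respect to $f$ and $(E,B)$, it has
the form
\[
\begin{pmatrix}O(\ell^2)&O(\ell^{3/2})\\O(\ell^{3/2})&O(\ell^2)\end{pmatrix}.
\]
Put $z=\lambda+il\xi$. On the circle $|z|=\nu_0/4$, \eqref{T} shows that $T^3$ is
negligible and that $\sum_{n\ge4}T^n=O(\ell^2)$. So the terms $n\ge3$ of
\eqref{neumann} have a negligible sum.

Write $P=P_l$ and $R_0=z^{-1}P+S(z)$. In the disc, $S$ is holomorphic, acts as
$\rho$ on $f$, and is $O(|\xi|^{-1})$ on the field. Since $P\K P=0$, the sum of
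the terms $n=0,1,2$ is, up to a holomorphic function,
\begin{equation}\label{laurent}
\frac{P\K S\K P}{z^2}
+\frac{(I+S\K)P(I+\K S)}{z}
+\frac{S\K S\K P+P\K S\K S}{z}.
\end{equation}
From $\K X_{l,p}=2^{-1/2}(\chi_p,0,0)$, $(\K U,X_{l,p})=-2^{-1/2}(f,\chi_p)$ and
the symmetry of $\rho$ in $(v_2,v_3)$, we compute
\begin{gather*}
S(0)\K P=\sum_pu_{l,p}\otimes X_{l,p},\qquad
P\K S(0)=-\sum_pX_{l,p}\otimes u_{l,p},\\
P\K S(z)\K P=-\tfrac12(\rho\chi_2,\chi_2)P=\big(\gamma_l+d_lz+O(z^2)\big)P.
\end{gather*}
Hence the first two terms of \eqref{laurent} have total residue $\Lambda_l$. The
residue of the third term is negligible. Indeed, by \eqref{rho} the kinetic
component of $S(0)\K u_{l,p}$ is $2^{-1/2}\rho_lK_1\rho_l\chi_p=O(\ell^{3/2})$,
and its field component is
$O(|\xi|^{-1}|(\rho_l\chi_p,v\chi_0)|)=O(\ell^2)$. This bounds $S\K S\K P$, and
$P\K S\K S$ is its transpose up to the signs of blocks.

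Integrating $R$ and $zR$ over the circle, we conclude that
\begin{equation}\label{neg}
\Pi_l-\Lambda_l\quad\text{and}\quad(\A+il\xi)\Pi_l-\gamma_lP
\quad\text{are negligible.}
\end{equation}
Let $J=(\A+il\xi-\gamma_l)\Pi_l$. By \eqref{neg} and \eqref{gamma},
$PJP=-\gamma_ld_lP+O(\ell^2)=O(\ell^2)$. Since $J=\Pi_lJ\Pi_l$, \eqref{PiP} gives
$\|J\|\le\|PJP\|+C\ell^{1/2}\|J\|$. Therefore, for large $r_1$,
\[
\|J\|\le C\ell^2\le\tfrac12|\re\gamma_l| .
\]
By the definition of $J$,
\[
\hat H_l=e^{\gamma_lt}\Big[\Pi_l(e^{tJ}-I)\Pi_l+(\Pi_l-\Lambda_l)\Big].
\]
By \eqref{neg} and \eqref{gamma}, the first row and the first column of $\Pi_l$
are $O(|\xi|^{-1/2})$. So the $(j,k)$ block of the first term in brackets is at
most $C|\xi|^{-m/2}\,t\ell^2e^{t\|J\|}$. That of the second term is
$O(\ell^{3/2})$ if $m=1$, and $O(\ell^2)$ otherwise. Together with
$\re\gamma_l\le-c\jx^{-1}$, this proves \eqref{H}.
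\end{proof}

\section{Green's function: fluid part}\label{sec3}

We now pass from Theorems \ref{low} and \ref{high} to physical space. With
integration over real $\xi$, define
\[
\Phi=\frac1{2\pi}\int_{|\xi|\le r_0}e^{ix\xi}\hat G_L\,d\xi,\qquad
\Psi_\alpha=\frac1{2\pi}\sum_{l=\pm1}\int_{|\xi|\ge r_1}
e^{i(x-lt)\xi}(i\xi)^{-\alpha}\hat H_l\,d\xi .
\]
Then $\Phi$ is smooth and $\dx\Psi_{\alpha+1}=\Psi_\alpha$. In the next two
lemmas $c$ does not depend on $\alpha$.

\begin{lem}\label{fluidL}
For $|x|\le3(1+t)$,
\[
\|\dx^\alpha\Phi^{jk}(t,x)\|\le
C_\alpha\Big((1+t)^{-\frac{1+n_{jk}+\alpha}2}e^{-\frac{cx^2}{1+t}}+e^{-ct}\Big).
\]
\end{lem}

\begin{proof}
Since $\xi$ is bounded, we may replace $t$ by $\tau=1+t$ in the bound on
$\hat G_L$. Let $\theta=\min\{r_0/3,1/(4a)\}$. Deform $[-r_0,r_0]$ into two
vertical segments and a horizontal segment at height $\theta x/\tau$. For $\eta$
between $0$ and $\theta x/\tau$ we have
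$-x\eta+2a\eta^2\tau\le-x\eta/2\le0$. By \eqref{GL}, the vertical segments
contribute $O(e^{-ar_0^2\tau/2})$. The horizontal segment contributes at most
\[
C_\alpha e^{-\frac{\theta x^2}{2\tau}}\int_\R
\Big(|\zeta|+\frac{|x|}\tau\Big)^{n_{jk}+\alpha}e^{-\frac a2\zeta^2\tau}d\zeta
\le C_\alpha\tau^{-\frac{1+n_{jk}+\alpha}2}e^{-\frac{\theta x^2}{4\tau}}.
\qedhere
\]
\end{proof}

\begin{lem}\label{fluidH}
For all $x\in\R$,
\[
\|\Psi_\alpha^{jk}(t,x)\|\le C_\alpha\Big(\sum_{l=\pm1}
(1+t)^{-\alpha-\frac{m_{jk}}2}\ln^2(2+t)\,e^{-\frac{\nu_0|x-lt|}2}+e^{-ct}\Big).
\]
\end{lem}

\begin{proof}
In the $l$-th term, move the two half-lines to
$\im\xi=\frac{\nu_0}2\,{\rm sgn}(x-lt)$. On the vertical segments at
$\re\xi=\pm r_1$ we have $|e^{i(x-lt)\xi}|\le1$, so they contribute $O(e^{-ct})$
by \eqref{H}. On the shifted half-lines,
$|e^{i(x-lt)\xi}|=e^{-\nu_0|x-lt|/2}$. The substitution $s=(1+t)s'$ shows that
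\[
\int_{r_1}^\infty e^{-\frac{ct}s}s^{-1-\beta}\ln^2s\,ds
\le C_\beta(1+t)^{-\beta}\ln^2(2+t),\qquad\beta>0 .
\]
Apply this to the two terms of \eqref{H}, with $\beta=\alpha+1+m/2$ and
$\beta=\alpha+\max(m,1)/2$.
\end{proof}

\section{Green's function: kinetic part}\label{sec4}

It remains to estimate the line integral in \eqref{rep}. Put
$Z=G-W_{0,1}-W_{0,2}$.

\begin{lem}\label{kinetic}
For all small $\delta>0$, $\hat Z$ is holomorphic on $|\im\xi|\le\delta$, and on
this strip
\begin{equation}\label{Z}
\hat Z=1_{\{|\re\xi|\le r_0\}}\hat G_L
+1_{\{|\re\xi|\ge r_1\}}\sum_{l=\pm1}e^{-il\xi t}\hat H_l
+O\big(e^{-ct}\jx^{-5/4}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $|\im\xi|\le\nu_0/4$. Then the line $\re\lambda=-\nu_0/2$ lies in
$\Omega_{\nu_0/4}$. By \eqref{ukai}, $\|\Wh_n\|\le C_ne^{-\nu_0t/2}$. The
integrals over finite parts of the line obey the same bound and are holomorphic
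in $\xi$. So $\Wh_n$ is holomorphic by Vitali's theorem, and hence so is
$\hat Z$.

Suppose that $|\re\xi|<r_1$. By \eqref{gamma}, $\hat W_{0,2}=O(e^{-ct})$ if
$\delta$ is small. The same bound holds for $\hat W_{0,1}$, and \eqref{Z} follows
from Theorem \ref{low}.

Suppose that $|\re\xi|\ge r_1$. On the line, \eqref{neumann} gives
\[
R-\sum_{n=0}^6R_0(\K R_0)^n=R_0YR_0,\qquad
Y=\K R_0^{1/2}T^5(I-T)^{-1}R_0^{1/2}\K=O(\ell^{5/2}).
\]
By Lemma \ref{laplace} with $\kappa=\nu_0/2$,
\[
e^{t\A}=e^{t\A}(\Pi_{-1}+\Pi_0+\Pi_1)+\sum_{n=0}^6\Wh_n
+O\big(e^{-\nu_0t/2}\ell^{5/2}\big).
\]
Multiply on the right by $\hat G_0=O(\jx)$. Since $\Pi_0\hat G_0=0$ and
$\Pi_{\pm1}\hat G_0=\Pi_{\pm1}$, we obtain
\begin{equation}\label{GH}
\hat G=e^{t\A}(\Pi_{-1}+\Pi_1)+\hat W_{0,1}+O\big(e^{-\nu_0t/2}\jx^{-5/4}\big).
\end{equation}
Subtracting $\hat W_{0,1}+\hat W_{0,2}$ gives \eqref{Z}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
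Integrating \eqref{Z} over the real line gives
\begin{equation}\label{inside}
\|(Z-\Phi-\Psi_0)(t,x)\|\le Ce^{-ct}.
\end{equation}
Take $\delta\le1/(2a)$. By \eqref{Z}, \eqref{GL} and \eqref{H}, we have
$\|\hat Z\|\le C(1+t)e^{\delta t}\jx^{-5/4}$ on the strip. Moving the Fourier
integral to $\im\xi=\delta\,{\rm sgn}\,x$ gives
\begin{equation}\label{outside}
\|Z(t,x)\|\le C(1+t)e^{-\delta(|x|-t)}\le Ce^{-\delta(|x|+t)/4},\qquad|x|\ge2t.
\end{equation}

Let $\varphi\in C_c^\infty(-3,3)$ be equal to $1$ on $[-2,2]$, and put
$\phi(t,x)=\varphi(x/(1+t))$. Then $|\dx^k\phi|\le C_k(1+t)^{-k}$, and
$e^{-ct}\le Ce^{-c(|x|+t)/4}$ on the support of $\phi$. Define
\[
G_{F,0}=\phi\Phi,\qquad G_{F,1}=F_0,\qquad
F_\alpha=\begin{cases}\dx^{N-\alpha}(\phi\Psi_N),&\alpha\le N,\\
\phi\Psi_\alpha,&\alpha>N.\end{cases}
\]
Lemma \ref{fluidL} gives \eqref{in1}. The identities in (2) follow from the
definition and from $\dx\Psi_{\alpha+1}=\Psi_\alpha$.

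By Leibniz's rule, $F_\alpha-\phi\Psi_\alpha$ is a linear combination of terms
$(\dx^k\phi)\Psi_{\alpha+k}$ with $k\ge1$. These are supported in
$2(1+t)\le|x|\le3(1+t)$, where $|x\mp t|\ge t$. By Lemma \ref{fluidH} they are
$O(e^{-(|x|+t)/D})$. The same lemma, applied to $\phi\Psi_\alpha$, then gives
\eqref{in2}. Finally,
\[
G_R=\phi\,(Z-\Phi-\Psi_0)+(1-\phi)Z+(\phi\Psi_0-F_0).
\]
The first two terms are $O(e^{-(|x|+t)/D})$ by \eqref{inside} and
\eqref{outside}, and the third has just been estimated.
\end{proof}

\section{Comparison with the original statement}\label{sec5}

We first show that the choice of kinetic wave does not matter. Recall the spaces
$\Hh_\pm$ from the proof of Theorem \ref{high}. On $\Hh_-$, the iterates $\Uh_n$
of \cite[Section 4]{LYZ} are the Picard iterates for $\Dd+\K$, whose Laplace
transforms are $R_0(\K R_0)^n$. Moving the line as in Lemma \ref{laplace} gives
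\begin{equation}\label{picard}
\Uh_n=\Wh_n+\Vh_n\quad\text{on }\Hh_-,\qquad
\Vh_n=\sum_{\lambda\in\{0,\pm i\xi\}}{\rm Res}\,\big[e^{\lambda t}R_0(\K R_0)^n\big].
\end{equation}
On $\Hh_+$, they use a regularized Gauss law in place of Amp\`ere's law. Namely,
$\Uh_nU=(f_n,\mathcal E_ne_1,0)$, where $f_{-1}=0$, $\mathcal E_{-1}=0$, and
\begin{equation}\label{iter}
(\dt+\nu+iv_1\xi)f_n=K_1f_{n-1}+\mathcal E_{n-1}\chi_1,\qquad
(\nu_0+i\xi)\mathcal E_n=(f_n,\chi_0)+\nu_0\mathcal E_{n-1}.
\end{equation}
The initial values are $f_0(0)=h:=P_rf+i\xi E_1\chi_0$ and $f_n(0)=0$ for
$n\ge1$.

The kinetic wave of \cite{LYZ} is $\sum_{n=0}^6\Uh_{n,1}$, where
$\Uh_n=\Uh_{n,1}+\Uh_{n,2}$ is a splitting of the following kind. For every small
$\epsilon>0$, on the strip $|\im\xi|\le\epsilon$:
\begin{itemize}
\item[(S1)] $\Uh_{n,1}$ is holomorphic and $O(\jx e^{-ct})$, with $c$ independent
of $\epsilon$.
\item[(S2)] $\Uh_{n,2}$ vanishes on $\Hh_+$. On $\Hh_-$ it equals $\Vh_n$ for
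$n\le2$, and it is bounded by $C_\epsilon e^{2\epsilon t}\ell^{3/2}$ for
$3\le n\le6$.
\end{itemize}

\begin{lem}\label{compare}
Splittings satisfying (S1) and (S2) exist. For each of them there are $C,D>0$
such that
\[
\Big\|\sum_{n=0}^6\mathcal U_{n,1}(t,x)-W_{0,1}(t,x)\Big\|\le Ce^{-\frac{|x|+t}D}.
\]
\end{lem}

\begin{proof}
For the estimate, it suffices to bound the Fourier transform of the difference by
$Ce^{-ct}\jx^{-5/4}$ on some strip, and then to shift the Fourier integral.

Consider $\Hh_-$. Compute $\Vh_n$ by integrating over the boundary of the union
of the discs of radius $\epsilon$ about $0,\pm i\xi$. By \eqref{T},
$\|\Vh_n\|\le C_{n,\epsilon}e^{2\epsilon t}\ell^{n/2}$. So \eqref{picard} is a
splitting of the required kind. For any other one,
$\Uh_{n,1}-\Wh_n=\Vh_n-\Uh_{n,2}$ vanishes for $n\le2$. For $3\le n\le6$ it obeys
the bounds in both (S1) and (S2). If $\epsilon$ is small, it is therefore at most
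\[
C\big(\jx e^{-ct}\big)^{\frac1{12}}\big(e^{2\epsilon t}\ell^{3/2}\big)^{\frac{11}{12}}
\le Ce^{-ct/24}\jx^{-5/4}.
\]

Consider $\Hh_+$, where $\Uh_{n,1}=\Uh_n$. Let $|\im\xi|\le\nu_0/4$, and take the
Laplace transform of \eqref{iter} on $\re\lambda=-\nu_0/2$. By \eqref{rho}, the
map from step $n-1$ to step $n$ has norm at most $q=C_0\jx^{-1/2}$. Enlarge $C_0$
so that also $\nu_0|\nu_0+i\xi|^{-1}\le q/2$. For $n\ge1$, the transform of $f_n$
has the form $\rho Y_n\rho h$ with $\|Y_n\|\le Cq^{n-1}$. By \eqref{ukai} and
induction on the second equation in \eqref{iter},
\[
\|f_n(t)\|+|\mathcal E_n(t)|\le Cq^{n-1}e^{-\nu_0t/2}\|h\|,\qquad
\|h\|\le C\jx\|U\|,
\]
with $C$ independent of $n\ge1$. The case $n=0$ is explicit. This proves (S1),
and it gives the required bound for bounded $\xi$.

For large $\xi$ we have $q\le1/2$. The sum $(f,E_1)=\sum_n(f_n,\mathcal E_n)$ is
then the unique mild solution of
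\[
\dt f=(L_1-iv_1\xi)f+E_1\chi_1,\qquad i\xi E_1=(f,\chi_0),\qquad f(0)=h.
\]
It therefore equals $\hat GU$, and
$\hat G-\sum_{n\le6}\Uh_n=O(e^{-\nu_0t/2}\jx^{-2})$ on $\Hh_+$. Since $\Pi_{\pm1}$
vanish on $\Hh_+$, comparison with \eqref{GH} finishes the proof.
\end{proof}

\begin{rem}\label{sharp}
One cannot take $N=\infty$ in Theorem \ref{main}. Suppose that
$G_{F,1}=\dx^\alpha F_\alpha$ on $\R$ for all $\alpha$. By \eqref{in2},
$\hat G_{F,1}(t,\cdot)$ is holomorphic in a strip and vanishes to infinite order
at $0$. So $G_{F,1}=0$. By \eqref{in1} with $\alpha=3$, it follows that
$\hat G-\hat W_{0,2}=O(\xi^{-3})$ for real $\xi\to+\infty$ and
$t\in I=[\xi,\xi+1/\xi]$.

Now $\hat GX_{1,2}$ satisfies Faraday's law $\dt B_3+i\xi E_2=0$. Hence
$\hat W_{0,2}X_{1,2}$ must satisfy $\int_I(\dt B_3+i\xi E_2)\,dt=O(\xi^{-3})$.
Its components are $E_2=B_3=y(t)$, where
$y(t)=2^{-1/2}(1+d_1)e^{(-i\xi+\gamma_1)t}$, so this integral equals
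$\gamma_1\int_Iy\,dt$. By \eqref{slab},
$-\re\gamma_1=\frac12\int\nu|\rho_1|^2\chi_2^2\,dv\le C/\xi$, and so
$|\int_Iy\,dt|\ge c/\xi$. By \eqref{gamma}, $|\gamma_1|\ge c/\xi$. The integral
thus has modulus at least $c\xi^{-2}$, a contradiction.
\end{rem}

\end{document}
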